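\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\Kb}{\overline K}
\newcommand{\Zcl}{Z_{\mathrm{cl}}}
\newcommand{\Zjet}{Z_{\mathrm{jet}}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\md}{md}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\title[The Zilber--Pink locus at every odd prime]{Buium--Coleman bounds for the Zilber--Pink locus of a curve at every odd prime}
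\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a curve of genus $g$ mapping to an abelian variety of dimension $n$, with image in no proper algebraic subgroup. Suppose that both have good reduction at an unramified odd prime $p$. We show that the Zilber--Pink locus of $X$ meets $O(g(p^{4n-6}+n^{2n}p^{2n+1}))$ residue discs. The earlier bound of Dogra and Pandit is doubly exponential in $n$ and needs $p>2g$. For $n\geq4$ our estimate is asymptotically sharp for the corresponding problem modulo $p^2$. We also bound the degree of each point of the locus explicitly, and we bound the number of points under a hypothesis weaker than theirs.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Fix an odd prime $p$, and put $k=\overline{\F}_p$, $R=W(k)$ and $K=R[1/p]$. Let $X/R$ be a smooth projective curve with connected fibres of genus $g\geq2$, let $A/R$ be an abelian scheme of dimension $n\geq2$, and let $f:X\to A$ be a morphism. We assume throughout that $f(X_{\Kb})$ lies in no proper algebraic subgroup. If the stronger condition holds that $\Jac(X)\to A$ is surjective, we say that $X$ \emph{generates} $A$. Write $A^{[2]}\subset A(\Kb)$ for the union of the algebraic subgroups of codimension at least two. The \emph{Zilber--Pink locus} is
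\[
Z=\{x\in X(\Kb):f(x)\in A^{[2]}\}.
\]

This set is finite, by Habegger and Pila \cite{HP} over number fields and by Barroero and Dill \cite{BD} in general. A proof of the conjecture for subvarieties of any dimension over $\overline\Q$ has been announced in \cite{OAI}, without quantitative bounds. Explicit bounds for the torsion points of a curve in its Jacobian were given by Buium \cite{Bu}, using work of Coleman \cite{Co}, and recently by Yu, Yuan and Zhou \cite{YYZ}.

Our starting point is the extension of the Buium--Coleman method to $Z$ by Dogra and Pandit \cite[Theorem 1]{DP}; see also \cite{DS} for related work in higher dimension. Let $\red:X(\Kb)\to X(k)$ be the reduction map. Assuming that $p>2g$ and that $X$ generates $A$, they bound $\#\red(Z\cap X(R))$ by
\begin{equation}\label{eq:DP}
\Big(1+\sum_{e=1}^{n-2}\frac{p^{2\binom ne}-1}{p-1}\Big)p^n\big(\deg X_k+p(2g-2)\big)\binom{2n-2}{n}(6p^2)^n\deg A_k,
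\end{equation}
where degrees refer to an ample line bundle. They bound $\#\red(Z\setminus X(R))$ by $2g-2$ times the first factor. Write $A\sim\prod A_i^{m_i}$ with the $A_i$ simple and pairwise non-isogenous. They also bound $\#Z$ when $A$ has property $(*)$, meaning that $m_i\rk\End(A_i)<\dim A_i$ for all $i$.

We replace $(*)$ by the following condition.
\begin{itemize}
\item[$(\dagger)$] The union of the Lie algebras of the abelian subvarieties of codimension at least two is not Zariski dense in $\Lie(A_{\Kb})$.
\end{itemize}
It holds whenever $(m_i-1)\rk\End(A_i)<\dim A_i$ for all $i$ (Lemma \ref{lem:poly}). In particular it follows from $(*)$, and it holds for every $A$ without repeated factors.

\begin{theorem}\label{thm:main}
For every odd prime $p$, the following hold.
\begin{enumerate}
\item $\#\red(Z\cap X(R))\leq(2g-2)\big(p^{4n-6}+2p^{4n-8}+p\,(np)^{2n}\big)$.
\item $\#\red(Z\setminus X(R))\leq(4g-4)(np)^{2n}$.
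\item If $X$ generates $A$ and $(\dagger)$ holds, then
\[
\#Z\leq(4n)^{2n}p^{4n}\,g\log(gp).
\]
\end{enumerate}
\end{theorem}

For $n\geq3$ the exponent of $p$ in \eqref{eq:DP} is $2\binom{n}{\lfloor n/2\rfloor}+3n$, while in (1) it is $\max(4n-6,2n+1)$. For $n=10$ these are $534$ and $34$. No polarisation appears, and (1) and (2) hold under the hypothesis of the conjecture itself, so $f(X)$ may lie in a proper coset. In small dimension and for $p>2g$, the estimates of \cite{DP} can still be smaller than (2) and (3).

Linear growth in $g$ is unavoidable. If a curve passes through the origin of its Jacobian $J$ and $\ell$ is prime to $p$, then its inverse image under $[\ell]$ has genus $1+\ell^{2n}(n-1)$ and contains the $\ell^{2n}$ points of $J[\ell]$, which have distinct reductions.

Without any condition on the factors of $A$ we obtain an explicit form of \cite[Corollary 1]{DP}.

\begin{corollary}\label{cor:deg}
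Let $X$, $A$, $f$ and all endomorphisms of $A$ be defined over a number field $L$, with $f(X)$ in no proper algebraic subgroup. Suppose that $X$ and $A$ have good reduction at a prime of $L$ which is unramified over an odd prime $p$. If $x\in X(\overline L)$ and $f(x)\in A^{[2]}$, then
\[
[L(x):L]\leq(4n)^{2n}p^{4n}\,g\log(gp).
\]
\end{corollary}

One would like an explicit bound for $\#Z$ without $(\dagger)$. We do not prove one, and we do not treat $p=2$. The next theorem shows how little room is left for local arguments. Let $\Zcl$ be the set of $x\in X(R)$ such that $f(x)$ lies in the $p$-adic closure of $A^{[2]}$. Let $\Zjet$ be the set of $x\in X(R)$ such that $f(x)$ is congruent modulo $p^2$ to a point of $A^{[2]}\cap A(R)$. This is the locus detected by the first arithmetic jet space.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item The bound of Theorem \ref{thm:main}(1) holds for $\#\red(\Zcl)$ if $X$ generates $A$. It holds for $\#\red(\Zjet)$ if $f^*$ is injective on the invariant differentials of $A_k$.
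\item Let $n\geq3$, let $E$ be the curve $y^2=x^3-x$, and let $X\subset E^n$ be a smooth complete intersection curve of very ample divisors over $\Q$. As $p\to\infty$ with $p\equiv3\bmod4$, there are translates of $X$ by points of $E^n(R)$ with
\[
\#\red(\Zjet)\sim(2g-2)p^{4n-6},
\]
and there are such translates with $\#\red(\Zcl)\gg_n p^{4n-8}$.
\item Let $X$, $A$, $f$ and all endomorphisms of $A$ be defined over $\Z_p$. Suppose that $X$ generates $A$ and has a $\Z_p$-point. If $(\dagger)$ fails, then $\Zcl$ is infinite for some translate of $f$.
\end{enumerate}
\end{theorem}

\subsection{The method and its sources}
As in \cite{Bu,DP}, we treat unramified and ramified points separately and then count inside residue discs. No result of \cite{DP} is used.

A point of $Z$ is a common zero of a space of at least two abelian integrals. These spaces move in $p$-adic families with $O(n)$ parameters, and a degeneration argument bounds the number of their reductions modulo $p$. This removes the double exponential. For each reduction, the unramified points lie over the zeros of a section of a line bundle on a cover of $X_k$. This construction, and the comparison of Gauss maps which shows that the section is nonzero, are adapted from Raynaud \cite{Ra83}.

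For ramified points we replace Coleman's Newton polygons, which are used in \cite{DP} for $p>2g$, by Fontaine's pairing with values in $\Omega_{\cO_{\Kb}/R}$ \cite{Fo}. Inside a disc we use minors of matrices of integrals, an idea taken from \cite{DP}. They count zeros with a theorem of Betts \cite{Be}. We use a Wronskian estimate of Dwork and Robba \cite{DR}, which applies to discs of any radius less than one.

\subsection{Plan of the paper}
Section \ref{sec:sub} counts subgroups modulo $p$. Section \ref{sec:unr} proves part (1) of both theorems. Section \ref{sec:disc} contains the zero estimate on a disc. Section \ref{sec:ram} treats ramified points and finishes the proof of Theorem \ref{thm:main}. Corollary \ref{cor:deg} is deduced in section \ref{sec:deg}, and the rest of Theorem \ref{thm:sharp} is proved in section \ref{sec:low}.

\subsection{Notation}
Let $\C_p$ be the completion of $\Kb$, with $v(p)=1$. Put $q=p^2$, and let $\Q_q\subset K$ be the quadratic subfield over $\Q_p$, with ring of integers $\Z_q$. We write $\Hom^0=\Hom\otimes\Q$, and similarly $\End^0$. Since $K$ has no unramified extensions, all homomorphisms and abelian subvarieties of abelian varieties with good reduction over $K$ are defined over $K$. We identify such varieties with their N\'eron models.

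For an abelian scheme $C/R$, let $\omega_C$ be the module of invariant differentials, $\omega_{C,K}=\omega_C\otimes K$, and $\widehat C$ the formal group. The logarithm $\log:C(\C_p)\to\Lie(C)\otimes\C_p$ has the torsion subgroup as its kernel. It identifies $\widehat C(p^iR)$ with $p^i\Lie(C)$ for $i\geq1$. Its pairing with $\eta\in\omega_C\otimes\C_p$ is written $\log_\eta$.

Fix $x_0\in X(R)$, with Abel--Jacobi map $\jmath:X\to J=\Jac(X)$, and write $f=\phi\circ\jmath+P$, where $P=f(x_0)$. Put $H=H^0(X,\Omega_{X/R})=\omega_J$ and $\overline H=H\otimes k$. For each $\bar x\in X(k)$ fix a local coordinate $T$ with $\widehat\cO_{X,\bar x}=R[[T]]$. The residue disc is given by $v(T)>0$, and its unramified points by $T\in pR$.

\section{The subgroups of $A$ modulo $p$}\label{sec:sub}
In this section we put the relations satisfied by points of $Z$ into normal form, and count their reductions.

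\subsection{Normal forms}
Fix an isogeny between $A$ and a product of simple abelian varieties in which isogenous factors are equal. A \emph{chart} is a choice of either one factor of dimension at least two, or two factors of dimension one. Let $S$ be the product of the chosen factors, $d=\dim S\geq2$, and $A'$ the product of the remaining ones. If there are $n_1$ elliptic factors, then $\binom{n_1}{2}2^{2n}\leq n_1^{2n}$. Hence
\begin{equation}\label{eq:charts}
\sum_{\text{charts}}d^{2n}\leq n^{2n}.
\end{equation}

A \emph{projection} in a chart is an element $\pi=(1,a)$ of $\Hom^0(S\times A',S)=\Hom^0(A,S)$. It \emph{kills} $z\in A(\Kb)$ if $\log_{\pi^*\eta}z=0$ for all $\eta\in\omega_{S,K}$. Equivalently, $(N\pi)(z)=0$ for sufficiently divisible $N$. It is \emph{admissible} if $\pi\phi$ is surjective, that is, if $f^*\pi^*$ is injective on $\omega_{S,K}$.

\begin{lemma}\label{lem:proj}
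Every algebraic subgroup of codimension at least two is killed by a projection. A projection which kills a point of $f(X)$ is admissible.
\end{lemma}
\begin{proof}
The quotient by the subgroup has dimension at least two. So it surjects onto a simple factor of dimension at least two, or onto a product of two elliptic factors. The resulting map from $A$ is given by matrices of full row rank over division algebras, and row reduction turns it into a projection.

Suppose that $(N\pi)f(x)=0$ and that $\pi$ is not admissible. Let $\chi$ be the quotient map from $S$ to the cokernel of $N\pi\phi$. Then $\chi\circ N\pi\circ f$ is constant and vanishes at $x$. This puts $f(X)$ in a proper algebraic subgroup.
\end{proof}

Call a chart \emph{special} if $S=E^2$, where $E$ has multiplicity $m_E\geq3$ in $A$ and has complex multiplication by a field in which $p$ is inert. The other charts are \emph{regular}.

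\begin{lemma}\label{lem:dim}
In a regular chart, the maps $a^*:\omega_{S,K}\to\omega_{A',K}$, for $a\in\Hom^0(A',S)$, span a $\Q_p$-vector space of dimension at most $2(n-d)$.
\end{lemma}
\begin{proof}
A simple abelian variety $B$ in characteristic zero has $\rk\End(B)\leq2\dim B$. Therefore $\dim_\Q\Hom^0(A',S)\leq2\dim A'$, unless $S=E^2$ where $m_E\geq3$ and $E$ has complex multiplication by a field $F$. In that case the action on $\omega_E$ embeds $F$ in $K$, so $p$ is unramified in $F$. As the chart is regular, $p$ splits and $F\subset\Q_p$. The $a^*$ are then $2\times(m_E-2)$ matrices over $\Q_p$.
\end{proof}

For an admissible $\pi$, let $C$ be the quotient of $J_K$ by the identity component of the kernel of $\pi\phi$. Let $u:X\to C$ be the map induced by $\jmath$, and $\iota:C\to S$ the quasi-isogeny induced by $\pi\phi$. When the absolute ramification index is less than $p-1$, an exact sequence of abelian varieties with good reduction extends to an exact sequence of abelian schemes \cite[\S7.5, Theorem 4]{BLR}. So $J\to C$ is smooth over $R$. Consequently $u^*:\omega_C\otimes k\to\overline H$ is injective, and
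\[
u^*\omega_C=H\cap f^*\pi^*\omega_{S,K}.
\]

For a special chart fix a generator $\eta_E$ of $\omega_E$. Let $U_E\subset\omega_{A,K}$ be the $\Q_q$-span of the pullbacks of $\eta_E$ by homomorphisms $A\to E$. It has dimension $m_E$.

\begin{lemma}\label{lem:special}
Let $\pi$ be admissible in a special chart. Then $E$ has supersingular reduction, $\Z_q$ acts on $\widehat E$, and the torsion of $\widehat E$ is isomorphic to $\Q_q/\Z_q$. There is an isomorphism $(\chi_1,\chi_2):\widehat C\to\widehat E^2$ such that $u^*\chi_i^*\eta_E=f^*\xi_i$ with $\xi_i\in U_E\cap\pi^*\omega_{S,K}$.
\end{lemma}
\begin{proof}
The field $\End^0(E)\otimes\Q_p\cong\Q_q$ cannot act on a $\Q_p$-line, so $E_k$ is supersingular. The nonzero points of $E[p]$ then have valuation $1/(q-1)$. Hence the image of $\Gal(\Kb/K)$ in $\Z_q^\times$, acting on $V_pE$, contains the roots of unity of order $q-1$. These generate $\Z_q$ over $\Z_p$. Every Galois-stable lattice in $V_pE$ or $V_pE^2$ is therefore a $\Z_q$-lattice. So for some $\gamma\in\mathrm{GL}_2(\Q_q)$ the map $\gamma\iota$ is an isomorphism $T_pC\to T_pE^2$. The lemma follows because the Tate module is a fully faithful functor on $p$-divisible groups over $R$ \cite{Ta}.
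\end{proof}

\subsection{Counting reductions}
The \emph{reduction} of a subspace $\Gamma\subset\C_p^r$ is the image $\overline\Gamma$ of $\Gamma\cap\cO_{\C_p}^r$ in $k^r$. It has the same dimension as $\Gamma$.

\begin{lemma}\label{lem:count}
Let $M(t)$ be a $d\times r$ matrix over $\C_p$ whose entries are affine linear functions of $t\in\Q_p^N$. The row spaces of those $M(t)$ which have rank $d$ have at most $\frac32(dp)^N$ distinct reductions.
\end{lemma}
\begin{proof}
The Pl\"ucker vector $w(t)$ is a polynomial in $t$ of degree at most $d$. Its coefficients span a finite-dimensional normed $\Q_p$-vector space. Choose an orthogonal basis $e_0,\dots,e_l$ of this space, and write $w(t)=\sum P_i(t)e_i$ with $P_i\in\Q_p[t]$. Choose a totally ramified finite extension $L/\Q_p$ and $\beta_i\in L$ with $v(\beta_i)=v(e_i)$. Then
\[
w(t)=\sum_i\beta_iP_i(t)\cdot\beta_i^{-1}e_i,\qquad v(w(t))=\min_iv(\beta_iP_i(t)).
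\]
So the reduction of the row space is determined by that of $[\beta_iP_i(t)]\in\PP^l(L)$, which is a point of $\PP^l(\F_p)$.

The closure of the image of the rational map $[\beta_iP_i]$ has dimension $N'\leq N$ and degree at most $d^N$. The special fibre of its flat closure over $\cO_L$ has the same pure dimension and degree. A projective scheme of pure dimension $N'$ and degree $\delta$ has at most $\delta\cdot\#\PP^{N'}(\F_p)$ points over $\F_p$ (see \cite{LR}). Finally, $\#\PP^N(\F_p)\leq\frac32p^N$.
\end{proof}

Fix a $K$-linear map $c:\omega_{A,K}\to\C_p$. For an admissible $\pi$ and $\theta\in\Lie(S)\otimes\C_p$, let $\Gamma(\pi,\theta)\subset(H\oplus R)\otimes\C_p$ be the span of the vectors
\[
\big(f^*\pi^*\eta,\ c(\pi^*\eta)+\theta(\eta)\big),\qquad\eta\in\omega_{S,K}.
\]
It is the graph of a linear form on $u^*\omega_C\otimes\C_p$. Lemmas \ref{lem:dim} and \ref{lem:count} give the following.

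\begin{proposition}\label{prop:graphs}
Fix a regular chart and a $\Q_p$-subspace $\Theta\subset\Lie(S)\otimes\C_p$ of dimension at most $b$. For $\pi$ admissible and $\theta\in\Theta$, the spaces $\Gamma(\pi,\theta)$ have at most $\frac32(dp)^{2n-2d+b}$ reductions in $\overline H\oplus k$. \qed
\end{proposition}

\section{Bounding unramified points}\label{sec:unr}
\subsection{A single quotient}\label{sec:single}
Let $J\to C$ be a smooth surjective homomorphism of abelian schemes, with $d=\dim C\geq2$. In this subsection $u:X\to C$ is the induced map, translated by any point of $C(R)$. Put $R_2=R/p^2R$.

\begin{proposition}\label{prop:single}
At most $(2g-2)p^{d+1}$ points of $X(k)$ have a lift $x\in X(R_2)$ with $u(x)\in pC(R_2)$. If $\widehat C\cong\widehat E^d$, where $E$ has supersingular reduction, there are at most $(2g-2)p^2$ such points.
\end{proposition}

Let $Y$ be the normalisation of the reduced curve underlying the pullback of $[p]:C_k\to C_k$ along $u$. It may be disconnected. It has maps $\nu:Y\to X_k$ and $y:Y\to C_k$ with $u\nu=[p]y$. The isogeny $[p]$ is the composite of the relative Frobenius $\Fr$ and an isogeny of degree $p^d$. Pulling back by $\Fr$ adjoins only $p$th roots to the function field of a curve, so $\deg\nu\leq p^{d+1}$. In the second case of the proposition $C_k[p]=\ker\Fr^2$, so $\deg\nu\leq p^2$.

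Over an affine open of $Y$, choose a smooth lift to $R_2$, and lifts $\tilde\nu$ and $\tilde y$ of the two maps. The difference $u\tilde\nu-[p]\tilde y$ is trivial modulo $p$. It is therefore of the form $ps$, with $s$ a local section of $\Lie(C_k)\otimes\cO_Y$. Write $s_\eta$ for its pairing with $\eta\in\omega_C$. Pulling back $\eta$ gives
\begin{equation}\label{eq:pull}
\tilde\nu^*u^*\eta=p\,(\tilde y^*\eta+ds_\eta).
\end{equation}
Changing $\tilde y$ does not change $s$. Changing $\tilde\nu$ adds to $s$ the image under $du$ of a section of $\nu^*T_{X_k}$. Any two smooth lifts of an affine open are isomorphic. Writing $\nu^\sharp$ for pullback of sections of a line bundle, we conclude that
\[
\psi(\eta,\eta')=s_{\eta'}\,\nu^\sharp u^*\eta-s_\eta\,\nu^\sharp u^*\eta'
\]
is a well-defined global section of $\nu^*\Omega_{X_k}$.

\begin{lemma}\label{lem:gauss}
Let $\eta_1,\dots,\eta_d$ be a basis of $\omega_C$, and put $h_i=\psi(\eta_1,\eta_i)/\nu^\sharp u^*\eta_1$. On each component of $Y$, some $dh_i$ is nonzero. If $C(k)[p]=0$, the inseparable degree of $\nu$ is at least $p^2$.
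\end{lemma}
\begin{proof}
Replace $Y$ by a component. The map $u$ is generically unramified on $X_k$, and $u\nu=[p]y$ has zero differential. So $\nu=\nu'\circ\Fr^e$ with $e\geq1$ and $\nu':Y^{(p^e)}\to X_k$ separable. The field $k(Y)$ is the compositum of $k(X_k)$ and $k(y(Y))$, and $k(X_k)$ is separable over $k(u(X_k))\subset k(y(Y))$. Hence $y$ is separable onto its image, and $y^*\omega_C\neq0$.

For a nonzero space $V$ of differentials on a curve over $k$, let $\md(V)$ be the degree of the line bundle which they generate. We have $\md(u^*\omega_C)>0$, because $d\geq2$. We claim that
\begin{equation}\label{eq:md}
\md(y^*\omega_C)\leq\deg\nu'\cdot\md(u^*\omega_C).
\end{equation}
Factor $[p]=\alpha\beta$, with $\beta:C_k\to C'$ \'etale and $\alpha$ purely inseparable, and put $z=\beta y$. Since $\alpha z=u\nu$, the map $z$ is constant on the fibres of $\nu$. Its twist $z^{(p^e)}$ is then constant on the fibres of the separable map $\nu'$. Thus $z^{(p^e)}=z_0\nu'$ for a morphism $z_0:X_k\to C'^{(p^e)}$, which satisfies $\alpha^{(p^e)}z_0=\Fr^eu$.

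The homomorphism $J_k\to C'^{(p^e)}$ induced by $z_0$ therefore kills the $k$-points of $\ker(J_k\to C_k)$. This kernel is reduced, so up to translation $z_0=\gamma u$, for a homomorphism $\gamma$ with $\alpha^{(p^e)}\gamma=\Fr^e$. It follows that $z^{(p^e)}$ pulls invariant differentials back into $\nu'^*u^*\omega_C$. Neither twisting nor composing with $\beta$ changes $\md$, so \eqref{eq:md} holds. If $C(k)[p]=0$, then $\deg\alpha=p^{2d}$ divides $\deg\Fr^e=p^{ed}$, and so $e\geq2$.

Write $u^*\eta_i=r_i\,u^*\eta_1$. By \eqref{eq:pull},
\[
y^*\eta_i+ds_{\eta_i}=(r_i\circ\nu)(y^*\eta_1+ds_{\eta_1}).
\]
We have $h_i=s_{\eta_i}-(r_i\circ\nu)s_{\eta_1}$ and $d(r_i\circ\nu)=0$, so $dh_i=(r_i\circ\nu)y^*\eta_1-y^*\eta_i$. If all $dh_i$ vanished, we would have $\md(y^*\omega_C)=\deg\nu\cdot\md(u^*\omega_C)$. This contradicts \eqref{eq:md}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:single}]
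Suppose that $u(x)=pz$ with $z\in C(R_2)$. Choose $b\in Y(k)$ above $(\bar x,\bar z)$, and lift it to an $R_2$-point $\tilde b$ of a local lift of $Y$. Then $p\tilde y(\tilde b)=pz=u(x)$, so $ps(b)=u(\tilde\nu(\tilde b))-u(x)$. Hence $s(b)\in du(T_{\bar x}X_k)$, and every $\psi(\eta,\eta')$ vanishes at $b$. By Lemma \ref{lem:gauss}, these sections have at most $(2g-2)\deg\nu$ common zeros.
\end{proof}

\subsection{All quotients}
Let $Z'$ be the set of $x\in X(R)$ for which some admissible $\pi$ satisfies
\begin{equation}\label{eq:approx}
\log_{\pi^*\eta}f(x)\in p^2R\quad\text{for all }\eta\in\omega_{S,K}\text{ with }f^*\pi^*\eta\in H.
\end{equation}

\begin{proposition}\label{prop:unr}
The regular charts contribute at most $(2g-2)p(np)^{2n}$ points to $\red(Z')$. The special charts contribute at most $(2g-2)(p^{4n-6}+2p^{4n-8})$.
\end{proposition}
\begin{proof}
Let $B/R$ be any abelian scheme, let $(\bar z_i)_{i\geq0}\in\varprojlim(B(k),[p])$, and choose lifts $z_i\in B(R)$. The points $p^iz_i$ converge to a point $z_\infty\equiv pz_1\bmod p^2$, which is independent of the lifts. The map $(\bar z_i)\mapsto\log z_\infty$ is additive and functorial. Its source is the product of a torsion group and the $\Q_p$-vector space $V_p(B(k))$. It is bounded on $T_p(B(k))$, hence $\Q_p$-linear on the second factor. Its image $\Theta_B$ is thus a $\Q_p$-vector space of dimension at most $\dim B$.

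Take $c(\xi)=-p^{-1}\log_\xi P$. Let $x$ and $\pi$ satisfy \eqref{eq:approx}, and apply the above to $J$, with $\bar z_0=\jmath(\bar x)$. The linear form
\[
\delta(\omega)=p^{-1}\log_\omega(\jmath(x)-pz_1)
\]
maps $H$ to $R$. Put $\theta=-p^{-1}\pi\phi(\log z_\infty)\in\Theta_S$. If $\omega=f^*\pi^*\eta$ lies in $H$, then \eqref{eq:approx} gives
\[
\delta(\omega)\equiv c(\pi^*\eta)+\theta(\eta)\pmod{pR}.
\]
So $\overline\Gamma(\pi,\theta)$ is the graph of the restriction of $\delta\bmod p$ to $u^*\omega_C\otimes k$.

Fix one reduction $\overline\Gamma$ arising in this way, and one quotient $u:X\to C$ from which it arises. Then $\overline\Gamma$ is the graph of an element of $\Lie(C_k)$, which we write as $p^{-1}\log\gamma\bmod p$ with $\gamma\in\widehat C(pR)$. The form $\delta$ was defined on all of $H$, without reference to $\pi$. Hence every $x$ which gives rise to $\overline\Gamma$, through any projection, satisfies $u(x)-\gamma\in pC(R_2)$ for this fixed $C$. Proposition \ref{prop:single} bounds the number of reductions of such $x$.

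By Proposition \ref{prop:graphs} with $b=d$, and by \eqref{eq:charts}, the regular charts contribute at most
\[
\sum_{\text{charts}}\tfrac32(dp)^{2n-d}(2g-2)p^{d+1}\leq(2g-2)p(np)^{2n}.
\]

In a special chart $\Theta_S=0$. The vectors $(f^*\xi,c(\xi))$, for $\xi\in U_E$, which lie in $H\oplus R$ form a free $\Z_q$-module $\Lambda_E$ of rank at most $m_E$. By Lemma \ref{lem:special}, $\overline\Gamma$ is spanned by the images of two elements of $\Lambda_E$. So it is determined by a plane in $\Lambda_E/p\Lambda_E$. Since $\sum m_E\leq n$, the number of possibilities is at most the number of planes in $\F_q^n$, which is
\[
\frac{(q^n-1)(q^{n-1}-1)}{(q^2-1)(q-1)}\leq q^{2n-4}(1+2/q).
\]
Each contributes at most $(2g-2)q$ points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and Theorem \ref{thm:sharp}(1)]
It is enough to show that each of the three sets lies in $Z'$. For $Z\cap X(R)$ this is Lemma \ref{lem:proj}. If $X$ generates $A$, every projection is admissible, and $\Lambda=\{\xi\in\omega_{A,K}:f^*\xi\in H\}$ is a lattice. For $x\in\Zcl$, choose $z\in A^{[2]}$ so close to $f(x)$ that $v(\log_\xi(f(x)-z))\geq2$ for all $\xi\in\Lambda$. A projection killing $z$ then satisfies \eqref{eq:approx}. If $f^*$ is injective modulo $p$, then $\Lambda=\omega_A$, and a congruence modulo $p^2$ is close enough.
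\end{proof}

\section{Counting points inside a residue disc}\label{sec:disc}
We first turn $(\dagger)$ into an equation of degree at most one in each coordinate, and then count its solutions on a disc.

\begin{lemma}\label{lem:poly}
If $(m_i-1)\rk\End(A_i)<\dim A_i$ for all $i$, then $(\dagger)$ holds. If $(\dagger)$ holds, then all charts are regular. Moreover, in suitable linear coordinates on $\Lie(A_{\Kb})$ there is a nonzero polynomial $Q$, of degree at most one in each coordinate, which vanishes on $\log A^{[2]}$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:proj}, the union in $(\dagger)$ is the union over all charts of the images of
\begin{equation}\label{eq:cone}
\Hom^0(A',S)\times\Lie(A'_{\Kb})\to\Lie(A_{\Kb}),\qquad(a,z)\mapsto(-az,z).
\end{equation}
Under the first hypothesis $\dim\Hom^0(A',S)<d$ in every chart, so no image is dense. If there is a special chart, the union contains $l\oplus\Lie(A'')$ for every rational line $l\subset\Lie(E^{m_E})$, where $A''$ is the product of the other factors. It is then dense.

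Now assume $(\dagger)$. The image of $\End(A)\otimes\Kb$ in $\End(\Lie A_{\Kb})$ is a product of matrix algebras $\Mat_{a_\tau}(\Kb)$. We may thus write $\Lie(A_{\Kb})=\bigoplus_\tau\Mat_{a_\tau\times b_\tau}(\Kb)$, with the action on the left. An abelian subvariety $B$ of codimension at least two has $\Lie(B)=e\Lie(A)$ for an idempotent $e\in\End^0(A)$. The group $\End^0(A)^\times$ has Zariski dense image in $\prod\Mat_{a_\tau}(\Kb)$. So the orbit of $\Lie(B)$ is dense in
\[
\{(z_\tau):\rk z_\tau\leq\rk e_\tau\text{ for all }\tau\}.
\]
By $(\dagger)$, some $\tau$ has $\rk e_\tau<\min(a_\tau,b_\tau)$. We can therefore take for $Q$ the product, over all $\tau$, of one maximal minor of $z_\tau$.
\end{proof}

\begin{lemma}\label{lem:zeros}
Let $V$ be an $N$-dimensional space of power series over $\C_p$ which converge on the open unit disc, with $N\geq1$. Suppose that the Wronskian $\mathcal W$ of a basis has exactly $w<\infty$ zeros there. For $\kappa\geq1$, a nonzero $G\in V$ has at most $2w+2N\kappa\log(2N\kappa)$ zeros with $v(T)\geq1/\kappa$. Zeros are counted with multiplicity.
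\end{lemma}
\begin{proof}
Let $|\cdot|_\rho$ be the Gauss norm of radius $\rho<1$. Put $D=d/dT$ and $D^{[m]}=D^m/m!$. Every meromorphic function $h$ satisfies $|D^{[m]}h|_\rho\leq\rho^{-m}|h|_\rho$. There are unique meromorphic functions $b_{m,i}$ with
\[
D^{[m]}G=\sum_{i<N}b_{m,i}D^iG\qquad\text{for all }G\in V.
\]
The estimate of Dwork and Robba \cite{DR} gives
\[
|b_{m,i}|_\rho\leq m^{N-1}\rho^{i-m}\qquad(m\geq1).
\]
We recall why this holds, for any $N$-dimensional space of meromorphic functions. It is clear for $N=1$. In general fix $0\neq G_1\in V$ and put $h=G/G_1$. The derivatives $Dh$ form a space of dimension $N-1$. Apply the inductive bound to $D^{[l]}h=l^{-1}D^{[l-1]}(Dh)$ for $1\leq l\leq m$, using $|l^{-1}|\leq m$. Then expand $D^{[m]}(G_1h)$ and $D^i(G/G_1)$ by the Leibniz rule.

By Cramer's rule $\mathcal Wb_{m,i}$ is analytic. So for $\rho<\rho'<1$ we have
\[
|b_{m,i}|_\rho\leq|b_{m,i}|_{\rho'}\,|\mathcal W|_{\rho'}/|\mathcal W|_\rho\leq|b_{m,i}|_{\rho'}(\rho'/\rho)^w.
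\]
Letting $\rho'\to1$ gives $|b_{m,i}|_\rho\leq m^{N-1}\rho^{-w}$.

Take $\rho=p^{-1/\kappa}$, and suppose that $G$ has exactly $m\geq1$ zeros with $|T|\leq\rho$. Its $m$th coefficient has absolute value $\rho^{-m}|G|_\rho$. Hence
\[
\rho^{-m}|G|_\rho\leq|D^{[m]}G|_\rho\leq m^{N-1}\rho^{-w-N+1}|G|_\rho .
\]
With $b=N\kappa$, and since $\log p>1$, this gives $m\leq w+b+b\log m$. Now use $\log m\leq m/(2b)+\log(2b)-1$.
\end{proof}

\begin{proposition}\label{prop:disc}
Suppose that $X$ generates $A$ and that $(\dagger)$ holds. There are integers $w(\bar x)\geq0$, with $\sum_{\bar x}w(\bar x)\leq4^ng$, such that for every $\kappa\geq1$ the disc $v(T)\geq1/\kappa$ above $\bar x$ contains at most
\[
2w(\bar x)+2^{n+1}\kappa\log(2^{n+1}\kappa)
\]
points of $Z$.
\end{proposition}
\begin{proof}
Let $I_1,\dots,I_n$ be the components of $\log\circ f$ in the coordinates of Lemma \ref{lem:poly}. On each residue disc they are convergent power series, and the $dI_i$ are linearly independent regular differentials on $X$. By the Kolchin--Ostrowski theorem \cite{Ko}, an algebraic relation among the $I_i$ would make some nontrivial constant linear combination of them a rational function. A nonzero regular differential is not exact, so there is no such relation. The $N=2^n$ squarefree monomials in the $I_i$ thus span a space $V$ of dimension $N$. It contains the nonzero function $Q(I_1,\dots,I_n)$, which vanishes on $Z$.

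Adding constants to the $I_i$ transforms these monomials by a unipotent matrix. Their Wronskian $\mathcal W$ is therefore a universal polynomial in the derivatives of positive order of the $I_i$. It follows that the expressions $\mathcal W(dT)^{N(N-1)/2}$ come from one nonzero global section of $\Omega^{\otimes N(N-1)/2}$. This section has $N(N-1)(g-1)\leq4^ng$ zeros. Let $w(\bar x)$ be the number of those above $\bar x$, and apply Lemma \ref{lem:zeros}.
\end{proof}

\section{Bounding ramified points}\label{sec:ram}
\subsection{Fontaine's pairing}
Put $\Omega=\Omega_{\cO_{\Kb}/R}$. We use two facts from \cite[\S\S1--2]{Fo}. First, $\Omega$ is isomorphic as a module to $\Kb/\cO_{\Kb}=\C_p/\cO_{\C_p}$; we fix an isomorphism. Second, if $\varpi$ is a uniformiser of a finite extension $L/K$, then the annihilator of $d\varpi\in\Omega$ is generated by the different of $L/K$.

For $w\in\Omega$, let $\len(w)$ be the valuation of a generator of its annihilator. Then $\len(bw)=\max(0,\len(w)-v(b))$. If $w$ comes from $\Omega_{\cO_L/R}=\cO_L\,d\varpi$, then $\len(w)\in[L:K]^{-1}\Z$.

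Let $C/R$ be an abelian scheme. A point $y\in C(\Kb)=C(\cO_{\Kb})$ and a form $\eta\in\omega_C$ give an element $y^*\eta\in\Omega$. This pairing is additive in $y$, functorial and Galois equivariant, and it vanishes for $y\in C(K)$. As $\varprojlim(\Omega,p)=\C_p$, a sequence $\tilde y=(y_i)_{i\geq0}$ with $py_{i+1}=y_i$ defines a linear map
\[
\Phi(\tilde y):\omega_C\to\C_p,\qquad\Phi(\tilde y)(\eta)\bmod\cO_{\C_p}=y_0^*\eta.
\]
The map $\Phi$ is additive and functorial, and it is $\Z_p$-linear on $T_pC$. The next lemma is an integral analogue of the description of its kernel in \cite{IMZ}.

\begin{lemma}\label{lem:nonzero}
Let $y\in C(\Kb)$ satisfy $\log y\in\Lie(C_K)$. Then $p^iy\in C(K)$ for some $i\geq0$. If $y^*\omega_C=0$, then $y\in C(K)$.
\end{lemma}
\begin{proof}
After subtracting a point of $C(R)$, we may assume that $y$ lies in the formal group. For large $i$ we have $p^iy=\exp(p^i\log y)\in C(K)$. In particular every $\sigma y-y$, for $\sigma\in\Gal(\Kb/K)$, is a torsion point of $\widehat C$.

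Suppose that $y^*\omega_C=0$ and $y\notin C(K)$. Then the Galois module $\{t\in\widehat C[p]:t^*\omega_C=0\}$ is nonzero. Let $G\subset C$ be the schematic closure of a simple submodule, of order $p^r$. By Raynaud's classification \cite[Corollaire 1.5.1 and \S\S3.2--3.3]{Ra74}, $G$ is given by equations
\[
X_i^p=\delta_iX_{i+1}\quad(i\in\Z/r\Z),\qquad\delta_i\in R,\quad v(\delta_i)\in\{0,1\}.
\]
As $G$ is not \'etale, we can choose $i$ with $v(\delta_{i-1})=1$. Put $e=p^r-1$ and choose $\varpi$ with $\varpi^e=p$. At a nonzero point $t$ of $G$, the equations give
\[
X_i(t)\in R^\times\varpi^a,\qquad a=\sum_{l=0}^{r-1}p^{r-1-l}v(\delta_{i+l}).
\]
Here $a\equiv1\bmod p$, and $a\leq e/(p-1)<e$. The annihilator of $d\varpi$ is generated by $\varpi^{e-1}$, so $t^*dX_i\neq0$. But $\Omega_{G/R}$ is generated by $\omega_C$, and $t^*\omega_C=0$. This is a contradiction.
\end{proof}

\subsection{The position of ramified points}
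\begin{proposition}\label{prop:ram}
There is a set $\mathcal D$ of at most $\frac32(np)^{2n}$ nonzero elements of $\overline H$ with the following property. If $x\in Z\setminus X(R)$ and $f(x)$ is killed by a projection in a regular chart, then some $\bar\omega\in\mathcal D$ satisfies
\begin{equation}\label{eq:depth}
\ord_{\bar x}(\bar\omega)\cdot v(T(x))\geq p^{-2n}.
\end{equation}
In particular $\bar\omega$ vanishes at $\bar x=\red(x)$.
\end{proposition}
\begin{proof}
Fix a sequence $\tilde P$ of $p$-power division points of $P$, and take $c=-\Phi(\tilde P)$. In each regular chart take $\Theta=\Q_p\Phi(T_pS)$, which has dimension at most $2d$. Each reduction $\overline\Gamma(\pi,\theta)\subset\overline H\oplus k$ has dimension $d\geq2$, so it contains a nonzero element of $\overline H$. Choose one such element for each reduction, and let $\mathcal D$ be the resulting set. Its size is bounded by Proposition \ref{prop:graphs} and \eqref{eq:charts}.

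Let $\pi$ kill $f(x)$. Put $y=u(x)\in C(\Kb)$, and extend it to a sequence $\tilde y$. For sufficiently divisible $N$ we have $(N\iota)y+(N\pi)P=0$. Hence $\log y\in\Lie(C_K)$, and $(N\iota)\tilde y+(N\pi)\tilde P\in T_pS$. Applying $\Phi$ shows that the graph of $\Phi(\tilde y)$ on $u^*\omega_C\otimes\C_p$ is $\Gamma(\pi,\theta)$ for some $\theta\in\Theta$. Let $\bar\omega\in\mathcal D$ be the element chosen in its reduction, and put $\mu=\ord_{\bar x}\bar\omega$. Choose $\eta\in\omega_C$ such that $u^*\eta=a(T)\,dT$ lifts $\bar\omega$.

\emph{Case 1: $y\in C(K)$.} After a translation by a point of $C(R)$, the map $u$ is given on the residue disc by power series $u_1,\dots,u_d\in TR[[T]]$, and $u_l(T(x))\in pR$ for all $l$. The series $a$ lies in the ideal generated by the derivatives $u_l'$. So some $u_l$ has order at most $\mu+1$ modulo $p$. By Weierstrass preparation, $T(x)$ has degree at most $\mu+1$ over $K$. Since $T(x)\notin K$, we get $\mu\geq1$ and $v(T(x))\geq1/(\mu+1)$. This implies \eqref{eq:depth}.

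\emph{Case 2: $y\notin C(K)$.} Choose $\eta_1\in\omega_C$ for which $v(\Phi(\tilde y)(\eta_1))$ is minimal. This valuation is negative, by Lemma \ref{lem:nonzero}. Since $(\bar\omega,0)$ lies in the reduced graph, $\eta$ is congruent modulo the maximal ideal to some $\eta'\in\omega_C\otimes\cO_{\C_p}$ with $v(\Phi(\tilde y)(\eta'))>0$. Hence $v(\Phi(\tilde y)(\eta))>v(\Phi(\tilde y)(\eta_1))$, and so
\[
\len(y^*\eta)<\len(y^*\eta_1).
\]
Let $i$ be maximal with $y'=p^iy\notin C(K)$, and put $L=K(y')$. As $py'\in C(K)$, we have $[L:K]\leq p^{2d}$. Lemma \ref{lem:nonzero} and the choice of $\eta_1$ give $y'^*\eta_1\neq0$. The strict inequality therefore persists for $y'$. Both of its sides now lie in $[L:K]^{-1}\Z$, so
\[
\len(y'^*\eta_1)-\len(y'^*\eta)\geq p^{-2d}.
\]
Put $w=p^i\,d(T(x))\in\Omega$. Then $y'^*\eta_1$ is a multiple of $w$, and $y'^*\eta=a(T(x))w$. Thus $v(a(T(x)))\geq p^{-2d}$. Modulo $p$, the series $a$ is $T^\mu$ times a unit. Hence $\mu\,v(T(x))\geq p^{-2d}$.
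\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
It remains to treat points $x\notin X(R)$ for which $f(x)$ is killed in a special chart. Choose $\sigma\in\Gal(\Kb/K)$ with $\sigma x\neq x$. Both points lie in the same residue disc, and $t=u(\sigma x)-u(x)$ is a torsion point of $\widehat C$. By Lemma \ref{lem:special}, one of $\chi_1(t)$ and $\chi_2(t)$ is a $\Z_q$-multiple of the other. So $\chi(t)=0$ for some $\chi=b_1\chi_1+b_2\chi_2$, with $b_1,b_2\in\Z_q$ not both divisible by $p$.

Translate $u$ so that it sends $T=0$ to the origin. The power series $\chi\circ u$ is not injective on the disc, so its linear coefficient is not a unit. Hence the reduction of $u^*\chi^*\eta_E$, which is nonzero, vanishes at $\bar x$. This differential lies in $H\cap f^*U_E$, a free $\Z_q$-module of rank at most $m_E$. There are at most $\sum_Eq^{m_E}\leq p^{2n}$ such reductions.

Together with $\mathcal D$, we have found at most $2(np)^{2n}$ nonzero differentials whose zeros contain $\red(Z\setminus X(R))$. Each has at most $2g-2$ zeros.
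\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
All charts are regular, by Lemma \ref{lem:poly}. For $\bar x\in\red(Z)$ put
\[
\kappa(\bar x)=\max\big(\{1\}\cup\{p^{2n}\ord_{\bar x}\bar\omega:\bar\omega\in\mathcal D\}\big)\leq2gp^{2n}.
\]
By Proposition \ref{prop:ram}, every point of $Z$ above $\bar x$ has $v(T)\geq1/\kappa(\bar x)$. Propositions \ref{prop:unr} and \ref{prop:ram} give
\[
\sum_{\bar x\in\red(Z)}\kappa(\bar x)\leq(2g-2)(np)^{2n}\big(p+\tfrac32p^{2n}\big)\leq4g\,n^{2n}p^{4n}.
\]
Also $\log(2^{n+1}\kappa(\bar x))\leq(2n+1)\log(gp)$. Summing Proposition \ref{prop:disc} over $\red(Z)$, we obtain
\[
\#Z\leq2\cdot4^ng+2^{n+3}(2n+1)\,n^{2n}p^{4n}\,g\log(gp).
\]
The result follows because $1+2^{n+3}(2n+1)\leq16^n$ for $n\geq2$.
\end{proof}

\section{Bounding the degree}\label{sec:deg}
\begin{proof}[Proof of Corollary \ref{cor:deg}]
The given prime yields an embedding $L\subset K$. By Lemma \ref{lem:proj}, there is a homomorphism $\pi:A\to S$ such that $\pi f(x)=0$ and $X$ generates $S$. Here $S$ is simple of dimension at least two, or is a product of two elliptic curves. We can take $S$ and $\pi$ to be defined over $L$. All conjugates of $x$ over $L$ then lie in $(\pi f)^{-1}(0)$. The only abelian subvariety of $S$ of codimension at least two is $0$, so $S$ satisfies $(\dagger)$. Apply Theorem \ref{thm:main}(3) to $\pi f$.
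\end{proof}

\section{Lower bounds}\label{sec:low}
In the first two subsections $X\subset A=E^n$ is as in Theorem \ref{thm:sharp}(2). It generates $A$, by the Lefschetz theorem. We take $p\equiv3\bmod4$ so large that $X$ is smooth over $R$ and the coordinate differentials $\omega_1,\dots,\omega_n$ are independent on $X_k$. All charts are special, and $\Z[i]$ is dense in $\Z_q$.

\subsection{The locus modulo $p^2$}
The upper bound for $\#\red(\Zjet)$ follows from Proposition \ref{prop:unr}. For the lower bound, apply section \ref{sec:single} with $C=A$ and $u=f$. By Lemma \ref{lem:gauss}, $\nu$ is purely inseparable of degree $q$.

Let $\overline U$ be the $\F_q$-span of the $\omega_i$ modulo $p$. A basis of a plane $W\subset\overline U$ lifts to a matrix over $\Z[i]$, which defines a smooth quotient $\pi_W:A\to E^2$. This quotient has the same curve $Y$. Let $\psi_W$ be its section of $\nu^*\Omega_{X_k}$, a line bundle of degree $(2g-2)q$. The planes with a base point on $X_k$ lie on a hypersurface of bounded degree in the Grassmannian. We discard them, and $(1+O(1/q))q^{2n-4}$ planes remain.

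Translating $f$ by $\exp(pz)$ adds $\bar z\in\Lie(A_k)$ to $s$. It does not change the differentials $dh_i$ of Lemma \ref{lem:gauss}. So there is a finite set $\Sigma\subset Y(k)$, independent of $z$, outside which every $\psi_W$ has only simple zeros. Enlarge $\Sigma$ to contain the points above the zeros of all nonzero elements of $\overline U$.

For $b\in Y(k)$, the condition $\psi_W(b)=0$ defines an affine hyperplane in $\Lie(A_k)$. Its linear part is a nonzero element of $W\otimes k$ which vanishes at $\nu(b)$. If $b\notin\Sigma$ and $W\neq W'$, the two linear parts are independent, since $W\cap W'$ is zero or an $\F_q$-line. So for general $\bar z$, no $\psi_W$ vanishes on $\Sigma$ and no two have a common zero. We obtain $(1+O(1/q))(2g-2)q^{2n-3}$ distinct zeros.

At a zero $b$ of $\psi_W$, the vector $\pi_Ws(b)$ lies in the image of the tangent line of $X_k$. So $\nu(b)$ has a lift $x\in X(R)$ with $\pi_Wf(x)\in pE^2(R_2)$. As $E_k$ is supersingular, $pE^2(R_2)$ consists of torsion points of order prime to $p$. These lift to $R$, and $\pi_W$ is smooth, so $x\in\Zjet$. This proves the first assertion of Theorem \ref{thm:sharp}(2).

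\subsection{The $p$-adic closure}
Put $a=2n-4$, and let $R'$ be the ring of Witt vectors of $\F_{q^a}$. We regard $R'^{\,n}$ as the space of $a\times n$ matrices over $\Z_q$. The group $A(R')$ is the sum of a finite group and $\widehat A(pR')$. If $y\in A(R')$ and $p^{-1}\log y$ has rank at most $n-2$, then $y$ lies in the closure of $A^{[2]}$. Indeed, the coordinates of $p^{-1}\log y$ are $\Z_q$-combinations of $n-2$ elements of $R'$, and we can approximate the coefficients in $\Z[i]$.

There are $q^a+O(q^{a/2})$ points $\bar x\in X(\F_{q^a})$ at which $\omega_1\neq0$ and $r=(\omega_2/\omega_1)(\bar x)$ generates $\F_{q^a}$ over $\F_q$. Fix one, choose $T$ over $R'$, and put $T=pt$. Then $\lambda(t)=p^{-1}\log f$ is a restricted power series over $R'$, and
\[
\lambda(t)\equiv\lambda(0)+t\cdot\big((\omega_i/dT)(\bar x)\big)_i\pmod p.
\]
Let $\Delta$ be the smooth $\Z_q$-scheme of $a\times n$ matrices of rank exactly $n-2$. Regard $t\in R'$ as a point of $\mathbb A^a(\Z_q)$, and consider
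\[
\Psi(t,M)=M-\lambda(t),\qquad(t,M)\in\mathbb A^a\times\Delta.
\]
Source and target both have relative dimension $an$. Modulo $p$, the map $\Psi$ is \'etale at $(t,M)$ exactly when the linear part of $\lambda$ maps injectively to $\Hom(\ker M,\operatorname{coker}M)$. Take $M$ with kernel spanned by the first two basis vectors, and with image $V=\langle1,r^2,\dots,r^{a-2}\rangle$. The condition then reads $V\cap rV=0$, which holds.

The \'etale locus is thus a nonempty open subset of a geometrically irreducible variety, defined by conditions whose degrees are bounded in terms of $n$. By the Lang--Weil estimate and B\'ezout's theorem, for large $p$ the image of its $\F_q$-points contains a proportion $\gg_n1$ of all matrices $\bar z$. By Hensel's lemma, every lift $z$ of such a $\bar z$ is a value of $\Psi$. For such $z$, the translate $f+\exp(pz)$ has $\bar x\in\red(\Zcl)$. Averaging over $\bar z$ gives one translate for which this holds for $\gg_nq^a=p^{4n-8}$ points $\bar x$. This completes the proof of Theorem \ref{thm:sharp}(2).

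\subsection{The necessity of $(\dagger)$ for the closure}
We prove Theorem \ref{thm:sharp}(3). The isogeny decomposition of $A$ can be taken over $\Q_p$. Since $(\dagger)$ fails, in some chart \eqref{eq:cone} extends to a dominant morphism of affine spaces over $\Q_p$. By generic smoothness, its image on $\Q_p$-points contains a nonempty open set. After scaling, we may take this set inside $p\Lie(A)$. As $\Hom^0(A',S)$ is dense in $\Hom^0(A',S)\otimes\Q_p$, exponentiating shows that the closure of $A^{[2]}$ contains a nonempty open subset of $A(\Z_p)$. Translate $f$ so that it sends a point of $X(\Z_p)$ into this subset. A neighbourhood of that point in $X(\Z_p)$ then lies in $\Zcl$. \qed

\end{document}
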